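\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cPsi}{\psi_{\mathrm{cyc}}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\mf}{mf}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\rank}{rank}
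\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Perf}{Perf}

\begin{document}

\title{Weights and Ranks of Matrix Factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Grothendieck group of $\Z/2$-graded complexes with finite length homology over a regular local $\Q$-algebra, together with its Adams operations, and we answer a question of Brown--Miller--Thompson--Walker for all regular local rings. We show that these complexes deform to matrix factorizations of every function of high enough order. As an application, in positive characteristic we show that the Buchweitz--Greuel--Schreyer bound is attained up to a factor of two by every hypersurface of large multiplicity, and we reduce the conjectured bound to one for complexes, which we prove for quadratic differentials in characteristic two.
\end{abstract}

\maketitle
\tableofcontents

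\section{Introduction}

This paper concerns the extent to which a $\Z/2$-graded complex with finite length homology over a regular local ring of dimension $n$ behaves like an object of codimension $n$. We measure this in two ways, by Adams weights and by ranks, and in both cases the number that appears is $n/2$.

Let $(Q,\fm)$ be a regular local ring of dimension $n$, and let $f\in Q$. We use the notation of \cite{BMTW}. An object of $\mf(Q,f)$ is a $\Z/2$-graded finite free module $X$ with an odd endomorphism $d$ whose square is $f$. Its components are written $\alpha\colon X_1\to X_0$ and $\beta\colon X_0\to X_1$. The subcategory $\mf^\fm(Q,f)$ consists of the objects that are contractible at every non-maximal prime. We call $X$ \emph{reduced} if $d(X)\subseteq\fm X$, and $\rank X$ always means the total rank $\rank X_0+\rank X_1$.

The category $\mf^\fm(Q,0)$ consists of the $\Z/2$-graded free complexes with finite length homology. Hochster's theta pairing factors through its Grothendieck group, by way of the Euler characteristic $\chi$. For bounded complexes the corresponding group is generated by the Koszul complex and has pure weight $n$, and this is the basis of Gillet--Soul\'e's proof of Serre's Vanishing Conjecture \cite{GS}. Brown, Miller, Thompson and Walker constructed Adams operations $\cPsi^p$ on matrix factorizations and proved that $\chi\circ\cPsi^p=p^n\chi$ \cite[Theorem 3.8]{BMTW}. They asked whether $K_0(\mf^\fm(Q,0))$ is itself generated by the Koszul complex \cite[Question 3.5]{BMTW}. They note that this holds for $n\le2$, and they suspected that it might fail in general. We prove:

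\begin{introthm}\label{thmK}
Let $(Q,\fm)$ be a regular local ring of dimension $n$.
\begin{enumerate}
\item If $n\ge3$, the Koszul complex does not generate $K_0(\mf^\fm(Q,0))$.
\item If $Q$ contains $\Q$, there is an explicit isomorphism
$$
(\chi,\tau_{n-3},\tau_{n-5},\dots)\colon K_0(\mf^\fm(Q,0))\xrightarrow{\ \cong\ }
\Z\oplus\bigoplus_{1\le w<n/2}H^n_\fm\bigl(\Omega^{n-1-2w}_{Q/\Q}\bigr).
$$
If $Q$ also contains the $p$-th roots of unity, then $\cPsi^p$ acts as $p^n$ on $\Z$ and as $p^{n-w}$ on the $w$-th summand. The weights that occur are exactly the integers $i$ with $n/2<i\le n$.
\end{enumerate}
\end{introthm}

We turn to ranks. The conjecture of Buchweitz, Greuel and Schreyer \cite[Conjecture A]{BGS}, in the form stated in \cite[Conjecture 1.1]{BW}, is as follows. Suppose the residue field is algebraically closed, $f$ is irreducible, and $Q/(f)$ is an isolated singularity. Then every non-contractible $X\in\mf(Q,f)$ should satisfy
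\begin{equation}\label{BGS}
\rank X\ge 2^{\lceil n/2\rceil}.
\end{equation}
This is known for quadrics \cite{Kno} and for the generic polynomials of \cite{Erm}; see \cite{BW} for further discussion. The standard examples attaining \eqref{BGS} are very special, since they require $f$ to be a sum of $\lceil n/2\rceil$ products. A general $f$ of high order is not a sum of fewer than $n$ products, and the familiar factorization that is always available, the stabilization of the residue field, has rank $2^n$. Nevertheless, we have:

\begin{introthm}\label{thmSmall}
Let $(Q,\fm)$ be a complete regular local ring of dimension $n\ge2$. There is an integer $N$ such that every $f\in\fm^N$ has a reduced matrix factorization of rank $2^{n-\lfloor n/4\rfloor}$ and, if $Q$ has prime characteristic, one of rank $2^{\lceil n/2\rceil+1}$.
\end{introthm}

So in prime characteristic every hypersurface of large multiplicity attains \eqref{BGS} up to a factor of two. The factorizations in Theorem~\ref{thmSmall} are deformations of objects of $\mf^\fm(Q,0)$. The same method removes the hypersurface from the conjecture altogether.

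\begin{introthm}\label{thmEquiv}
Let $k$ be an algebraically closed field, and consider the following statements about the rings $Q=k[[x_1,\dots,x_n]]$.
\begin{enumerate}
\item[(a)] The conjectured bound \eqref{BGS} holds for all even $n\ge4$.
\item[(b)] For all $n$, every non-contractible object of $\mf^\fm(Q,0)$ has rank at least $2^{n/2}$.
\end{enumerate}
Then {\rm(a)} implies {\rm(b)}. If $k$ has positive characteristic, then {\rm(b)} implies {\rm(a)}.
\end{introthm}

\begin{introcor}\label{corToral}
The Buchweitz--Greuel--Schreyer conjecture over $\C$ implies that $\dim_\Q H^*(Y;\Q)\ge2^{n/2}$ for every non-empty finite $(S^1)^n$-CW complex $Y$ with finite isotropy groups.
\end{introcor}

Halperin's toral rank conjecture predicts $2^n$ here. Statement (b) is a form of the rank conjecture of Avramov--Buchweitz--Iyengar \cite[Conjecture 5.3]{ABI}, which predicts the bound $2^n$ for differential modules admitting a free flag. That conjecture is false in characteristic different from two, by Iyengar--Walker \cite{IW}, and it was recently proven in characteristic two by VandeBogert \cite{VB}. The flag is essential in his argument. Our last result replaces it by a bound on the degrees, and it gives exactly the exponent in (b).

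\begin{introthm}\label{thmQuad}
Let $k$ be a field of characteristic two, $S=k[x_1,\dots,x_n]$ and $\fm=(x_1,\dots,x_n)$. Let $d$ be an $r\times r$ matrix of polynomials of degree at most two with $d^2=0$. If $(\ker d/\im d)_\fm$ is non-zero and of finite length, then $r\ge2^{n/2}$. This bound is attained for every even $n$.
\end{introthm}

We do not know how to remove the restriction on the degrees, and so we do not settle the Buchweitz--Greuel--Schreyer conjecture itself.

Here is an outline of the proofs. The maps $\tau_j$ in Theorem~\ref{thmK} are secondary characteristic classes, of Chern--Simons type. Their values on certain twisted Koszul complexes, and their behavior under $\cPsi^p$, can be computed by hand. To see that they detect everything, we view a periodic complex as a dg-module over $Q[u,u^{-1}]$, pass to the connective ring $Q[u]$, and apply Goodwillie's theorem. Theorems~\ref{thmSmall} and~\ref{thmEquiv} combine a Newton iteration with the observation that Frobenius turns a factorization of $f$ into a factorization of the reducible element $f^p$. For Theorem~\ref{thmQuad} we use VandeBogert's Tate construction. We show that it descends to $k[x_1^2,\dots,x_n^2]$, and that for a quadratic matrix it acquires a flag over that subring.

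\section{The Grothendieck group}

\subsection{Secondary characteristic classes}

By a \emph{regular pair} $(B,g)$ we mean a regular ring $B$ of finite Krull dimension together with a regular sequence $g=(g_1,\dots,g_n)$. A \emph{morphism} $(B,g)\to(B',g')$ is a ring homomorphism sending each $g_i$ to a unit times a positive power of $g_i'$. We set $Z=V(g)$ and
$$
C=\bigotimes_{i=1}^n\bigl(B\to B[1/g_i]\bigr).
$$
If $M$ is a flat $B$-module, the only cohomology of $M\otimes C$ is $H^n_Z(M)$.

Let $X$ be an object of $\mf^Z(B,0)$, that is, a $\Z/2$-graded complex of finitely generated projective $B$-modules that is locally contractible away from $Z$. By \cite[Lemma 2.3]{BMTW}, it is equivalent to require that the homology be supported on $Z$. Each $\End(X)[1/g_i]$ is acyclic, so the projection $M\otimes\End(X)\otimes C\to M\otimes\End(X)$ is a quasi-isomorphism. Composing its inverse with the supertrace, we get a map
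$$
\Tr\colon H(M\otimes\End(X))\to H^n_Z(M).
$$
This is the usual trace with supports, a relative of the Kapustin--Li trace; compare \cite{Mur,PV}. For cycles $a,b$ we have $\Tr(ab)=(-1)^{|a||b|}\Tr(ba)$, as one sees by lifting $a$ alone. The same holds with coefficients in an algebra of differential forms, using total parities.

Choose a connection $\nabla$ on $X$ that preserves parity. The Atiyah cocycle $\at=[\nabla,d]$ is a cycle in $\Omega^1_{B/\Z}\otimes\End(X)$, and changing $\nabla$ changes it by a boundary. Contracting it with a derivation $\del$ of $B$ gives a cycle $\at_\del\in\End(X)$. The component $\beta$ of $d$ is also a cycle of $\End(X)$, because $\alpha\beta=0=\beta\alpha$.

\begin{defn}
For derivations $\del_1,\dots,\del_j$ of $B$, set
$$
\tau_\del(X)=\Tr(\beta\at_{\del_1}\cdots\at_{\del_j})\in H^n_Z(B).
$$
If $B$ contains $\Q$, then $\Omega^j_B:=\Omega^j_{B/\Q}$ is flat by Popescu's theorem, and we set
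$$
\tau_j(X)=\Tr(\beta\at^j)\in H^n_Z(\Omega^j_B).
$$
\end{defn}

\begin{lem}\label{lemAdd}
The functions $\tau_\del$ and $\tau_j$ induce homomorphisms on $K_0(\mf^Z(B,0))$, and $\tau_j$ is natural for morphisms of regular pairs.
\end{lem}

\begin{proof}
Both are independent of $\nabla$, and naturality is clear. Given an exact sequence $0\to X'\to X\to X''\to0$, choose $\nabla$ so that it preserves $X'$. The cycle whose trace is taken then lies in the subcomplex of endomorphisms preserving $X'$. This subcomplex is acyclic away from $Z$, so the lift can be chosen within it. On it, the supertrace is the sum of the supertraces on $X'$ and $X''$. Hence both functions are additive. They vanish on contractible objects. Applying additivity to the cone of an identity map, and then to the cone of a homotopy equivalence, shows that they are homotopy invariant.
\end{proof}

Let $\Lambda$ be the exterior algebra on a free $B$-module with basis $e_1,\dots,e_n$, and let $\iota_1,\dots,\iota_n$ be the contractions with the dual basis. For $1\le w<n/2$, set $j=n-1-2w$ and define
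$$
X_w(g)=\Bigl(\Lambda,\ \sum_ig_i\iota_i+\omega\Bigr),\qquad\text{where }\omega=\iota_{j+1}\cdots\iota_n.
$$
Since $\omega$ is odd, this is a $\Z/2$-graded complex. Filtering by exterior degree shows that its homology is $B/(g)$.

\begin{lem}\label{lemCalc}
The maps $\tau_\del$ and $\tau_j$ vanish on the folding of any bounded complex. If $B$ contains $\Q$, then
$$
\tau_j(X_w(g))=\pm\,w\,j!\left[\frac{dg_1\wedge\cdots\wedge dg_j}{g_1\cdots g_n}\right].
$$
For any $B$, if $\del_1,\dots,\del_{n-3}$ satisfy $\del_a(g_b)=\delta_{ab}$, then $\tau_\del(X_1(g))=\pm[1/g_1\cdots g_n]$.
\end{lem}

\begin{proof}
Let $\nu$ act in degree $m$ as multiplication by $\lfloor m/2\rfloor$. On a folded complex we have $[\nu,d]=-\beta$. Thus $\beta$ is a boundary, which gives the first assertion.

On $X_w(g)$ we have $[\nu,d]=-\beta-w\omega$, so $\beta$ is homologous to $-w\omega$. For the trivial connection, $\at=\sum_i dg_i\,\iota_i$. Both formulas therefore follow once we show
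$$
\Tr(\iota_1\cdots\iota_n)=\pm[1/g_1\cdots g_n].
$$
Up to sign, $\iota_1\cdots\iota_n$ is the composite of two chain maps: the map $\pi\colon\Lambda\to B$ that takes the coefficient of $e_1\cdots e_n$, and the inclusion of $B=\Lambda^0$. Its trace is thus the class of $\pm\pi(z)$, where $z\in X_w(g)\otimes C$ is any cycle lifting $1$.

Give $\Lambda^a\otimes C^b$ degree $a-b$. The differential of $X_w(g)\otimes C$ is $\delta+\omega$, where the Koszul--\v{C}ech differential $\delta$ has degree $-1$ and $\omega$ has degree $-2w-1$. With suitable signs, $z_0=\bigotimes_i(1\pm e_i/g_i)$ is a $\delta$-cycle of degree $0$ lifting $1$. The subcomplex $L=\Lambda\otimes C^{>0}$ is $\delta$-acyclic and contains $\omega z_0$. As $\omega^2=0$ and $\omega$ anticommutes with $\delta$, we may inductively choose $z_m\in L$ of degree $-2wm$ with $\delta z_m=-\omega z_{m-1}$. The finite sum $z=\sum z_m$ is a cycle lifting $1$. Elements of negative degree have no component in $\Lambda^n\otimes C$, so $\pi(z)=\pi(z_0)=\pm1/g_1\cdots g_n$.
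\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmK}(1)]
If $Q$ contains a field, let $g=(x_1,\dots,x_n)$ be a regular system of parameters, and set $Q_0=\widehat Q\cong k[[x_1,\dots,x_n]]$ and $e=1$. Otherwise, let $p$ be the residue characteristic and choose a system of parameters $x_1,\dots,x_{n-1},p$ of $Q$. Then $\widehat Q$ is free of some finite rank $e$ over $Q_0=V[[x_1,\dots,x_{n-1}]]$, where $V$ is a Cohen ring. In this case we set $g=(x_1,\dots,x_{n-1},p^m)$ with $p^m\nmid e$.

In either case, put $\del_a=\del/\del x_a$ for $a\le n-3$. Consider the composite of completion, restriction of scalars and $\tau_\del$:
$$
K_0(\mf^\fm(Q,0))\to K_0(\mf^Z(\widehat Q,0))\to K_0(\mf^Z(Q_0,0))\to H^n_Z(Q_0).
$$
By Lemma~\ref{lemCalc}, it kills the Koszul complex and sends $[X_1(g)]$ to $\pm[e/g_1\cdots g_n]$. This element is non-zero, since $e\notin(g)Q_0$.
\end{proof}

\begin{ex}
Let $n=3$ and let $g$ generate $\fm$. The quotient of $X_1(g)$ by the contractible subcomplex generated by $e_1e_2e_3$ has rank six. Up to a shift and the sign of one of its two maps, it is the complex of \cite[Example 3.6]{BMTW}. Here no derivations are needed, and $\Tr(\beta)$ generates the socle of $H^3_\fm(Q)$. So the class of that complex is not a multiple of the class of the Koszul complex.
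\end{ex}

\subsection{Behavior under Adams operations}

For a unit $c$, the functor $\mult_c$ sends $(\alpha,\beta)$ to $(\alpha,c\beta)$. Let $\sigma$ be the cyclic permutation of $X^{\otimes p}$, with the usual signs, and let $(X^{\otimes p})^{(\zeta)}$ be its eigenspace for a $p$-th root of unity $\zeta$. By \cite[Section 2.1]{BMTW}, the classes of the eigenspaces with $\zeta\ne1$ all coincide, and
$$
\cPsi^p[X]=\mult_{1/p}\sum_\zeta\zeta\,[(X^{\otimes p})^{(\zeta)}].
$$

\begin{prop}\label{propAdams}
Let $(B,g)$ be a regular pair with $\Q\subseteq B$, and let $j=n-1-2w$.
\begin{enumerate}
\item For $c\in\Q^\times$, we have $\tau_j\circ\mult_c=c^{-w}\tau_j$.
\item If $B$ is a $\Q(e^{2\pi i/p})$-algebra, then $\tau_j\circ\cPsi^p=p^{n-w}\tau_j$.
\end{enumerate}
\end{prop}

\begin{proof}
The boundary of the projection onto $X_0$ is $\beta-\alpha$. Hence $d$ is homologous to $2\beta$, and $2\tau_j(X)=\Tr(d\at^j)$.

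(1) After a finite \'etale faithfully flat extension, we may assume $c=s^2$ for a constant $s$. Then $\mult_cX\cong(X,sd)$. Suppose $\sum a_i$, with $a_i\in\Omega^j_B\otimes\End(X)\otimes C^i$, is a cycle lifting $d\at^j$. Then $s^{j+1}\sum s^{-i}a_i$ is a lift of the corresponding cycle for $(X,sd)$. So $\tau_j$ is multiplied by $s^{j+1-n}=c^{-w}$.

(2) Give $X^{\otimes p}$ the tensor product connection, which commutes with $\sigma$. Write $a^{(i)}$ for the operator $a$ acting on the $i$-th factor. Then
$$
2\sum_\zeta\zeta\,\tau_j\bigl((X^{\otimes p})^{(\zeta)}\bigr)
=\Tr\Bigl(\sigma\cdot\Bigl(\sum_id^{(i)}\Bigr)\Bigl(\sum_i\at^{(i)}\Bigr)^j\Bigr).
$$
The cycles $d^{(i)}$ and $\at^{(i)}$ all supercommute. If $y$ is a monomial in them and $a$ is $d$ or $\at$, the cyclicity of the trace gives
$$
\Tr(\sigma ya^{(i)})=\Tr(\sigma ya^{(\sigma^{-1}(i))}).
$$
So, on expanding the product, each of the $p^{j+1}$ terms has the same trace as $\sigma\cdot(d\at^j)^{(1)}$. Since $\str(\sigma a^{(1)})=\str(a)$ for every $a$, that trace is $2\tau_j(X)$. Together with (1), this gives $\tau_j\circ\cPsi^p=p^wp^{j+1}\tau_j=p^{n-w}\tau_j$.
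\end{proof}

\subsection{Computation of the group}

We use two theorems of algebraic $K$-theory. Here $K$ denotes the non-connective $K$-theory spectrum, and Hochschild and cyclic homology are taken over $\Q$.

\begin{itemize}
\item \emph{Localization} \cite{TT,BGT}. If $A$ is a commutative dg-$B$-algebra, then the $K$-theory of the category $\Perf_Z(A)$ of perfect dg-$A$-modules supported on $Z$ is the total fiber of the cube $I\mapsto K(A[1/\prod_{i\in I}g_i])$.
\item \emph{Goodwillie's theorem} (\cite{Goo}, \cite[Chapter 7]{DGM}; see \cite[Theorem 9.53]{BGT} for the negative degrees). If $A\to A'$ is a map of connective dg-$\Q$-algebras that is an isomorphism on $H_0$, then the fiber of $K(A)\to K(A')$ is naturally equivalent to the suspension of the fiber of $HC(A)\to HC(A')$.
\end{itemize}
The combination of these two results is familiar from the infinitesimal study of algebraic cycles; see \cite{DHY}.

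\begin{prop}\label{propK}
For regular pairs with $\Q\subseteq B$, there is a natural decomposition
$$
K_0(\mf^Z(B,0))=K_0^Z(B)\oplus\bigoplus_{1\le w<n/2}N_w,\qquad N_w\cong H^n_Z(\Omega_B^{n-1-2w}).
$$
The first summand consists of the classes of folded bounded complexes, and $\mult_c$ acts on $N_w$ as $c^{-w}$ for $c\in\Q^\times$.
\end{prop}

\begin{proof}
Let $u$ have homological degree $2$. The graded rings $B[u]$ and $B[u,u^{-1}]$ have finite global dimension. By induction on the projective dimension of the homology, any dg-module over either ring with finitely generated homology is quasi-isomorphic to a finite iterated extension of finitely generated graded projective modules. In particular it is perfect. By this and \cite[Section 3.1]{BMTW}, the functor
$$
M\mapsto\bigl(M_1\xrightarrow{d}M_0\xrightarrow{ud}M_1\bigr)
$$
identifies $\Perf_Z(B[u,u^{-1}])$ with the homotopy category of $\mf^Z(B,0)$. Under it, $\mult_c$ is extension of scalars along $u\mapsto c^{-1}u$.

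We claim that inverting $u$ gives an isomorphism
$$
K_0(\Perf_Z(B[u]))\to K_0(\Perf_Z(B[u,u^{-1}])).
$$
A finitely generated $B$-module $M$ supported on $Z$, with $u$ acting as zero, is the cone of $u\colon\Sigma^2M[u]\to M[u]$. Its class in the first group is therefore zero. By truncation, so is the class of any object with bounded homology. It follows that for $X\in\Perf_Z(B[u,u^{-1}])$, the class of the good truncation $X_{\ge m}$ does not depend on $m$. It equals $[Y]$ for every $Y\in\Perf_Z(B[u])$ having a map $Y\to X$ that is an isomorphism on homology in large degrees. This class is thus additive on triangles, and it defines the inverse map.

By localization, $K(\Perf_Z(B[u]))$ is the total fiber of the cube $K(B_I[u])$, where $B_I=B[1/\prod_{i\in I}g_i]$. The augmentation splits off the cube $K(B_I)$, which contributes $K_0^Z(B)$. By Goodwillie's theorem, the complementary summand is the suspension of the part of $HC(B_I[u])$ of positive weight in $u$.

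We have $HH(B_I[u])\simeq HH(B_I)\otimes HH(\Q[u])$ as mixed complexes. For $w\ge1$, the weight $w$ part of $HH(\Q[u])$ has basis $u^w$, $u^{w-1}du$, and the Connes operator sends the first element to $w$ times the second. It is therefore the free mixed complex on a generator of degree $2w$. Hence the weight $w$ part of $HC(B_I[u])$ is $\Sigma^{2w}HH(B_I)$, and the complementary summand is $\bigoplus_{w\ge1}\Sigma^{2w+1}HH(B_I)$.

By the Hochschild--Kostant--Rosenberg theorem and Popescu's theorem, $HH_j(B_I)=\Omega^j_B\otimes_BB_I$. The cohomology of $\Omega^j_B\otimes C$ is concentrated in degree $n$. So the total fiber of the cube $\Sigma^{2w+1}HH(B_I)$ has $\pi_0=H^n_Z(\Omega_B^{n-1-2w})$. This is $N_w$, and $u\mapsto c^{-1}u$ acts on it as $c^{-w}$.
\end{proof}

The next lemma spares us from making Goodwillie's isomorphism explicit.

\begin{lem}\label{lemScalar}
Fix $n$ and $j$. An additive endomorphism $\phi$ of $H^n_Z(\Omega^j_B)$ that is natural for regular pairs over $\Q$ is multiplication by a rational number.
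\end{lem}

\begin{proof}
Take the polynomial ring $B=\Q[g_1,\dots,g_n,a_1,\dots,a_j,b]$ and the class
$$
\eta=[\,b\,da_1\wedge\cdots\wedge da_j/g_1\cdots g_n\,].
$$
For any regular pair over $\Q$, every class is a sum of images of $\eta$ under morphisms. So it suffices to show $\phi(\eta)\in\Q\eta$.

The map $\phi$ is $\Q$-linear and commutes with rescaling the variables. Hence $\phi(\eta)$ has the same multidegree as $\eta$. That is, it is the class of $(ba_1\cdots a_j/g_1\cdots g_n)\lambda$, where $\lambda$ is a $j$-form with constant coefficients in the logarithmic differentials of the variables. The substitution $a_i\mapsto a_i+1$ fixes $\eta$, and hence $\phi(\eta)$. This forces every term of $\lambda$ to contain $da_i/a_i$. As this holds for all $i$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmK}(2)]
Let $j=n-1-2w$, and consider an arbitrary regular pair over $\Q$. Comparing the eigenvalues of $\mult_2$ in Propositions~\ref{propAdams} and~\ref{propK}, we see that $\tau_j$ vanishes on every summand other than $N_w$. By Lemma~\ref{lemScalar}, its restriction to $N_w\cong H^n_Z(\Omega^j_B)$ is multiplication by a rational number independent of the pair. Lemma~\ref{lemCalc}, applied to $\Q[g_1,\dots,g_n]$, shows that this number is not zero.

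Now take $B=Q$, with $g$ a regular system of parameters. The map $\chi$ is an isomorphism from $K_0^\fm(Q)$ to $\Z$, and it vanishes on the $\Q$-vector spaces $N_w$. This gives the asserted isomorphism. The action of $\cPsi^p$ is given by Proposition~\ref{propAdams} and \cite[Theorem 3.8]{BMTW}. Finally, each summand is non-zero, because $\Omega^j_Q$ is flat and $dg_1\wedge\cdots\wedge dg_j$ is non-zero modulo $\fm$.
\end{proof}

\section{The Buchweitz--Greuel--Schreyer Conjecture}

Over a local ring, every matrix factorization of an element of $\fm$ is the direct sum of a reduced one and a contractible one. A non-zero reduced factorization is not contractible. A tensor product is contractible wherever one of its factors is. We use these facts without further comment.

\subsection{Changing the potential}

The following is a finite determinacy statement. It is proven by the Newton iteration usual in such results; compare \cite{CS}.

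\begin{prop}\label{propDeform}
Let $(Q,\fm)$ be a complete Noetherian local ring, $f\in Q$, and $(X,d)\in\mf^\fm(Q,f)$. There is an integer $N$ such that, for every $g\in\fm^N$, the module $X$ has an odd endomorphism $d'$ with $d'\equiv d\pmod\fm$ and $(d')^2=f+g$.
\end{prop}

\begin{proof}
Let $\cE=\End(X)$, with differential $\delta=[d,-]$. Its homology has finite length. By the Artin--Rees Lemma, there is a $c\ge1$ such that
$$
\fm^{i+c}\cE\cap\im\delta\subseteq\delta(\fm^i\cE)\quad\text{for all }i\ge0,
\qquad\text{and}\qquad
\fm^c\cE\cap\ker\delta\subseteq\im\delta.
$$
Set $N=2c+1$. We construct odd endomorphisms $d_i$, for $i\ge N$, such that
$$
d_i-d\in\fm^{c+1}\cE,\qquad R_i:=d_i^2-f-g\in\fm^i\cE,\qquad d_{i+1}-d_i\in\fm^{i-c}\cE.
$$

Take $d_N=d$, and suppose $d_i$ is given. Since $R_i$ commutes with $d_i$, we have $\delta R_i=[d-d_i,R_i]\in\fm^{i+c+1}\cE$. So $\delta R_i=\delta R'$ for some even $R'\in\fm^{i+1}\cE$. The cycle $R_i-R'$ lies in $\fm^i\cE$, and hence equals $\delta Y$ for some odd $Y\in\fm^{i-c}\cE$. Put $d_{i+1}=d_i-Y$. Then
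$$
R_{i+1}=R'-[d_i-d,Y]+Y^2.
$$
This lies in $\fm^{i+1}\cE$, because $2(i-c)\ge i+1$. The limit of the $d_i$ is the required $d'$.
\end{proof}

\subsection{Proofs of Theorems \ref{thmSmall} and \ref{thmEquiv}}

We write $(a,b)$ for the rank two factorization of $ab$. It is contractible wherever $a$ or $b$ is a unit.

\begin{proof}[Proof of Theorem~\ref{thmSmall}]
By Proposition~\ref{propDeform}, it suffices to exhibit reduced objects of $\mf^\fm(Q,0)$ of the stated ranks. Fix a regular system of parameters $x_1,\dots,x_n$. For four of these elements $x,y,z,t$, the tensor product
$$
(x^2,y^2)\otimes(z^2,-t^2)\otimes(xy-zt,\,-xy-zt)
$$
is a factorization of $0$ of rank $8$, supported on $V(x,y,z,t)$. Take the tensor product of $\lfloor n/4\rfloor$ such complexes, on disjoint sets of parameters, with the complexes $(x_i,0)$ for the remaining $i$. Its rank is $2^{n-\lfloor n/4\rfloor}$.

If $Q$ has characteristic $p$, set $m=\lfloor n/2\rfloor$ and $q=\sum_{i=1}^mx_{2i-1}x_{2i}$. Then
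$$
(q,-q^{p-1})\otimes\bigotimes_{i=1}^m(x_{2i-1}^p,x_{2i}^p)
$$
is a factorization of $0$, supported on $V(x_1,\dots,x_{2m})$. After tensoring with $(x_n,0)$ when $n$ is odd, we get an object of $\mf^\fm(Q,0)$ of rank $2^{\lceil n/2\rceil+1}$.
\end{proof}

Frobenius is used in a similar way by Kumar--Peterson--Rao \cite{KPR} to construct vector bundles of low rank.

\begin{proof}[Proof of Theorem~\ref{thmEquiv}]
If $X\in\mf^\fm(Q,f)$ is reduced of rank $r>0$, let $X^{\boxtimes l}$ be the tensor product of $l$ copies of $X$ in disjoint sets of variables. It is a reduced factorization in $ln$ variables, of rank $r^l$, supported at the maximal ideal.

Assume (a), and let $X\in\mf^\fm(Q,0)$ be reduced of rank $r>0$, with $n\ge1$. By Proposition~\ref{propDeform}, $X^{\boxtimes4}$ deforms to a reduced factorization of $x_1^N+\cdots+x_{4n}^N$, for a large $N$ invertible in $k$. This element is irreducible and defines an isolated singularity. Thus $r^4\ge2^{2n}$, which is (b).

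Now assume (b), and let $k$ have characteristic $p$. Let $Q/(f)$ be an isolated singularity, and let $X\in\mf(Q,f)=\mf^\fm(Q,f)$ be reduced of rank $r>0$. Say $X^{\boxtimes l}$ factors the element $F$. Its pullback along Frobenius is a reduced factorization of $F^p$, again supported at the maximal ideal. Tensoring it with $(F,-F^{p-1})$ gives a reduced factorization of $0$ in $ln$ variables, of rank $2r^l$, with the same support. So $2r^l\ge2^{ln/2}$ for all $l$, and therefore $r\ge2^{n/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corToral}]
The minimal Hirsch--Brown model of $Y$ \cite{AP} is a free dg-module over $\Q[x_1,\dots,x_n]$, where the $x_i$ have degree $2$. Its rank is $\dim_\Q H^*(Y;\Q)$. Its homology is the equivariant cohomology of $Y$, which is non-zero and finite dimensional. Fold it, extend scalars to $\C[[x_1,\dots,x_n]]$, and apply (b).
\end{proof}

\subsection{Quadratic differentials in characteristic two}

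For the rest of the paper, $k$ has characteristic two, $S=k[x_1,\dots,x_n]$ and $S'=k[x_1^2,\dots,x_n^2]$. A \emph{differential module} is a module $X$ with a square-zero endomorphism $d$. No grading is needed in order to form tensor products. We set $h(X)=\dim_kH(X)$.

A \emph{flag} on a finite free differential module is a basis $e_1,\dots,e_r$ such that $de_i$ lies in the span of $e_1,\dots,e_{i-1}$. If $G$ has a flag, then $-\otimes G$ preserves quasi-isomorphisms, and
\begin{equation}\label{flagbound}
h(X\otimes G)\le\rank(G)\,h(X).
\end{equation}
Every differential $S$-module with finitely generated homology receives a quasi-isomorphism from one with a flag. To build it, one kills the homology along a finite free resolution, as in \cite[Lemma 3.1]{VB}. Acyclic finite free differential $S$-modules are contractible, by the proof of \cite[Lemma 2.3]{BMTW}. So every finite free differential $S$-module is homotopy equivalent to one with a flag, though possibly of much larger rank.

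Following \cite{VB}, we let $\sigma$ be the transposition of $X\otimes X$ and define
$$
T(X)=(X\otimes_SX,\ d\otimes1+1\otimes d+1+\sigma).
$$
We also need the variant $T'(X)$, defined by the same formula with $\otimes_k$ in place of $\otimes_S$. We make $T'(X)$ a differential $S'$-module by letting $x_i^2$ act as $x_i\otimes x_i$, which commutes with $\sigma$. The following lemma refines the computation of the homology of $T(X)$ in \cite[Theorem E]{VB}.

\begin{lem}\label{lemDescent}
Let $X$ be a finite free differential $S$-module with $h(X)<\infty$. Then $h(T'(X))=h(X)$, and the natural map $T'(X)\otimes_{S'}S\to T(X)$ is a quasi-isomorphism. In particular, $h(T(X))=2^nh(X)$.
\end{lem}

\begin{proof}
If $s$ is a homotopy between morphisms $a$ and $b$, then $s\otimes a+b\otimes s+(s\otimes s)\sigma$ is a homotopy between $a\otimes a$ and $b\otimes b$, for either construction \cite[Lemma 2.3]{VB}. So $T$ and $T'$ preserve homotopy equivalences.

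Over $k$, the module $X$ is homotopy equivalent to $V=H(X)$. The homology of $(V\otimes_kV,1+\sigma)$ has as a basis the classes $v\otimes v$, with $v$ in a basis of $V$. This gives the first assertion.

For the second, we may assume $X$ has a flag $e_1,\dots,e_r$. Filter both sides by giving $e_a\otimes e_b$ level $a+b$. On the associated graded modules the differential is $1+\sigma$, and the part with $a\ne b$ is acyclic. The part with $a=b$ consists of copies of the map
$$
(S\otimes_kS,\,1+\sigma)\otimes_{S'}S\to(S,0).
$$
The homology of $(S\otimes_kS,1+\sigma)$ has as a basis the classes $m\otimes m$, with $m$ a monomial. It is therefore free of rank one over $S'$, generated by $1\otimes1$. Since $S$ is free of rank $2^n$ over $S'$, the lemma follows.
\end{proof}

\begin{lem}\label{lemFlag}
Let $G=(S^r,d)$, where the entries of $d$ have degree at most two. Then $T(G)$, regarded as a free differential $S'$-module of rank $2^nr^2$, has a flag.
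\end{lem}

\begin{proof}
Write $y_i=x_i^2$. An $S'$-basis of $T(G)$ consists of the elements $v=x^I(e_a\otimes e_b)$, with $x^I$ a squarefree monomial. Set $|v|=\lfloor\frac12\deg x^I\rfloor$. The differential of $T(G)$ raises degrees in the $x_i$ by at most two. Hence its matrix entry from $v$ to $v'$ has degree at most $1+|v|-|v'|$ in the $y_i$. Homogenizing with a new variable $y_0$, we obtain a graded free module over $k[y_0,\dots,y_n]$ with a square-zero differential of degree one.

Any such module has a flag \cite[Lemma 2.10]{VB}; we recall why. After splitting off contractible summands of rank two, we may assume the differential has no constant entries. The generators of least degree then span a subcomplex, with differential $\sum y_iL_i$. The $L_i$ are commuting square-zero scalar matrices, so they have a common null vector. Divide by the submodule it generates, and use induction on the rank.

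Setting $y_0=1$ gives a flag on $T(G)$.
\end{proof}

The functor $T$ commutes with tensor products only up to an error term. We control it by a quantitative form of the lemma that underlies the definition of rank varieties; compare \cite{Car,FP}.

\begin{lem}\label{lemProduct}
Let $d,\xi,\eta$ be commuting square-zero endomorphisms of a $k$-vector space $V$. Then $h(V,d+\xi\eta)\le2h(V,d)$.
\end{lem}

\begin{proof}
On $V^4$, consider the square-zero endomorphism
$$
(a,b,c,e)\mapsto(da,\ db+\eta a,\ dc+\xi a,\ de+a+\xi b+\eta c).
$$
This differential module has a filtration with four subquotients isomorphic to $(V,d)$, so its homology has dimension at most $4h(V,d)$. The first copy of $V$ and its image span an acyclic submodule. The map $(a,b,c,e)\mapsto(b+\eta e,\,c+\xi e)$ identifies the quotient with $(V,d+\xi\eta)^{\oplus2}$.
\end{proof}

We can now prove the substitute for \eqref{flagbound} that we need.

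\begin{prop}\label{propTensor}
Let $G$ be as in Lemma~\ref{lemFlag}, and let $X$ be a finite free differential $S$-module with $h(X)<\infty$. Then
$$
h(X\otimes_SG)\le2r^2\,h(X).
$$
\end{prop}

\begin{proof}
The left side is finite, since $G$ is homotopy equivalent to a module with a flag. The differential modules $T(X\otimes G)$ and $T(X)\otimes_ST(G)$ have the same underlying module. Put $\xi=1+\sigma_X$ and $\eta=1+\sigma_G$. Since $1+\sigma_X\sigma_G=\xi+\eta+\xi\eta$, the two differentials differ by $\xi\eta$. Therefore
\begin{align*}
2^nh(X\otimes G)&=h(T(X\otimes G))&&\text{by Lemma~\ref{lemDescent},}\\
&\le2\,h(T(X)\otimes_ST(G))&&\text{by Lemma~\ref{lemProduct},}\\
&=2\,h(T'(X)\otimes_{S'}T(G))&&\text{by Lemma~\ref{lemDescent},}\\
&\le2\cdot2^nr^2\,h(T'(X))&&\text{by Lemma~\ref{lemFlag} and \eqref{flagbound}.}
\end{align*}
Finally, $h(T'(X))=h(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmQuad}]
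Let $G=(S^r,d)$, and let $C$ be the \v{C}ech complex on $x_1,\dots,x_n$. The homology of $G\otimes C$ is $H(G)_\fm$. Choose a quasi-isomorphism $X\to G\otimes C$ such that $X$ has a flag. Then $0<h(X)<\infty$, the module $X$ is locally contractible away from $\fm$, and $X\to G$ is a quasi-isomorphism at $\fm$. Hence $h(X\otimes X)=h(X\otimes G)$.

We next recall VandeBogert's inequality $h(X\otimes X)\ge2^nh(X)$. Let $M$ be the homology of $(X\otimes_SX)[t]$ for the differential $d\otimes1+1\otimes d+t(1+\sigma)$. Wherever $X$ has a contracting homotopy $s$, this complex has the contracting homotopy $s\otimes1+t(s\otimes s)\sigma$. So $M$ is killed by a power of $\fm$, and it is a finitely generated $k[t]$-module. Its rank is $2^nh(X)$, by Lemma~\ref{lemDescent} applied over $k(t)$ to $(X,t^{-1}d)$. Since $M/tM$ embeds in $H(X\otimes X)$, the inequality follows.

Combining this with Proposition~\ref{propTensor} gives $2^n\le2r^2$. The external tensor power $G^{\boxtimes l}$ satisfies the hypotheses of the theorem, in $ln$ variables. Hence $2^{ln}\le2r^{2l}$ for all $l$, and so $r\ge2^{n/2}$.

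For sharpness, the matrix $\left(\begin{smallmatrix}xy&x^2\\y^2&xy\end{smallmatrix}\right)$, which appears in \cite{ABI}, has square zero and homology of length one over $k[x,y]$. Its $m$-th external tensor power has rank $2^m$ in $2m$ variables.
\end{proof}

\begin{rem}
The degree of $d$ is used only in Lemma~\ref{lemFlag}. By the argument just given and Theorem~\ref{thmEquiv}, an inequality $h(X\otimes G)\le c\cdot\rank(G)^2\,h(X)$ for arbitrary $G$, with an absolute constant $c$, would prove \eqref{BGS} for power series rings of characteristic two in an even number of variables. We do not know whether such an inequality holds.
\end{rem}

\end{document}
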